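\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\hh}{\mathbf{h}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\ks}{\mathfrak{s}^{(k)}}
\newcommand{\word}{\operatorname{\mathbf{word}}}
\newcommand{\av}{\operatorname{av}}

\title{Jacobi--Trudi determinants and the expansion of near rectangular $k$-Schur functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short elementary proof of the formula of Berg, Saliola and Serrano for the non-commutative $k$-Schur function of a $k$-rectangle with its corner removed. The two Jacobi--Trudi determinants limit which affine permutations can occur, and deleting fixed points reduces each coefficient to the case of a single column. Neither the down operator nor the expansion for rectangles is needed.
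\end{abstract}

\section{Introduction}

The $k$-Schur functions originate in work of Lapointe, Lascoux and Morse on Macdonald polynomials \cite{LLM}. Lam \cite{Lam06,Lam08} realized them in a commutative subalgebra $\mathbb{B}$ of the affine nilCoxeter algebra $\mathbb{A}$, and showed that they represent the homology Schubert classes of the affine Grassmannian. The resulting elements $\ks_\lambda\in\mathbb{A}$ are the non-commutative $k$-Schur functions. Their coefficients in the standard basis of $\mathbb{A}$ are $k$-Littlewood--Richardson coefficients, so every explicit expansion gives a multiplication rule.

Let $R=(c^r)$ with $c+r=k+1$, and let $S=(c^{r-1},c-1)$. Berg, Bergeron, Thomas and Zabrocki \cite{BBTZ} expanded $\ks_R$. An expansion of $\ks_S$ was conjectured by Berg, Bergeron, Pon and Zabrocki, and is the main theorem of Berg, Saliola and Serrano \cite{BSS1}. Their proof shows that the down operator of Lam and Shimozono \cite{LS} is a derivation of $\mathbb{B}$, evaluates it by means of the ribbon description of strong covers \cite{LLMS}, and applies it to the formula of \cite{BBTZ}. They later extended this method to remove a horizontal strip from $R$ \cite{BSS2,BSS3}.

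Here we prove the expansion of $\ks_S$ (Theorem \ref{thm:main}) by computing the Schur function $s_S$ directly in $\mathbb{A}$. There are three steps.
\begin{enumerate}
\item The determinant in the $\hh_i$ moves no integer down by more than $r$, and the determinant in the $\ee_i$ moves no integer up by more than $c$. Since they are equal, each term obeys both bounds.
\item An affine permutation of length $rc-1$ obeying both bounds attains one of them on all but two residue classes.
\item Deleting a class which moves down by $r$ removes a column from $S$ and does not change the coefficient. When one column is left, $s_S$ is $\ee_{r-1}$ and the coefficient is $1$.
\end{enumerate}
From the theory of $k$-Schur functions, this uses only the commutativity of the $\hh_i$ and the definition of $\ks_\lambda$. The formula for rectangles comes out of the same argument (Remark \ref{rem:rect}). The derivation theorem of \cite{BSS1} is neither used nor reproved.

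Several ingredients have precedents. Schur functions in non-commuting variables go back to Fomin and Greene \cite{FG}, and Denton \cite{Den} used cyclic factorizations to control the terms of $\ks_\lambda$. After a shift, the permutations in the first step are the bounded affine permutations of Knutson, Lam and Speyer \cite{KLS}, who proved that their affine Stanley symmetric functions represent positroid varieties. That theorem gives a geometric reason for the coefficient $1$: the permutations in the second step index lines in a Grassmannian. The second step is a known feature of the positroid poset, and our proof of it uses the bridge move from that subject (see \cite{Lam15}). The deletion in the third step is the familiar removal of a loop from a positroid. We prove what we need of these facts, and use no geometry.

\section{$k$-Combinatorics and affine permutations}

This section fixes notation and recalls the definition of $\ks_\lambda$. Throughout, $r,c\geq1$ and $n=k+1=r+c$. A \emph{class} is a residue class modulo $n$. We identify a set $A$ of classes with their union in $\Z$, and write $|A|$ for the number of classes.

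\subsection{Affine permutations}

Let $\widehat W$ be the group of bijections $f:\Z\to\Z$ with $f(i+n)=f(i)+n$. The average shift $\av(f)=\frac1n\sum_{i=1}^n(f(i)-i)$ is a homomorphism to $\Z$, whose kernel $W$ is the \emph{affine symmetric group}. The \emph{length} $\ell(f)$ counts the pairs $i<j$ with $f(i)>f(j)$, up to translating both entries by $n$. We use the following elements.
\begin{itemize}
\item $\tau$ is the shift $i\mapsto i+1$. Multiplication by $\tau$ preserves length.
\item For $i\not\equiv j$, the transposition $t_{i,j}$ exchanges $i+mn$ and $j+mn$ for all $m$. We put $s_i=t_{i,i+1}$, so that $\tau s_i\tau^{-1}=s_{i+1}$.
\item For a set of classes $P$, the element $z_P$ adds $n$ to the integers in $P$ and fixes the others.
\item For a nonempty set of classes $A$, the element $\pi_A$ sends each integer in $A$ to the next larger integer in $A$ and fixes the others.
\end{itemize}
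The $s_i$ are Coxeter generators of $W$ with length function $\ell$. The set $W^0$ of \emph{Grassmannian} elements consists of the $w\in W$ with $w(1)<\dots<w(n)$. Also,
\begin{equation}\label{eq:up}
\ell(ft_{i,j})>\ell(f)\qquad\text{if } i<j,\ i\not\equiv j \text{ and } f(i)<f(j).
\end{equation}
These standard facts are in \cite[Section 8.3]{BB}.

\subsection{Diagrams, words and cores}

The cell $(i,j)$, in row $i$ and column $j$, has \emph{content} $j-i$ and carries the letter $s_{j-i}$. For a diagram $\mathcal D$, we write $\word(\mathcal D)$ for the product of its letters, with the bottom row first and each row taken from right to left.

The group $W$ acts on $n$-cores: $s_i$ adds all addable cells, or removes all removable cells, with content congruent to $i$. Under the bijection of \cite{LM}, a partition $\lambda$ with $\lambda_1\leq k$ corresponds to an $n$-core, and $w_\lambda$ is the unique element of $W^0$ taking $\emptyset$ to that core. We have $\ell(w_\lambda)=|\lambda|$. A partition contained in $R$ is its own core.

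\subsection{Non-commutative $k$-Schur functions}

Consider the $\mathbb{Q}$-algebra with basis $\{\uu_f\}_{f\in\widehat W}$, in which $\uu_f\uu_g$ is $\uu_{fg}$ if $\ell(fg)=\ell(f)+\ell(g)$ and is $0$ otherwise. We abbreviate $\uu_{s_i}$ to $\uu_i$ and the invertible element $\uu_\tau$ to $\tau$. The \emph{affine nilCoxeter algebra} $\mathbb{A}$ is the span of the $\uu_w$ with $w\in W$. For a word in the $s_i$, the corresponding monomial in the $\uu_i$ is $\uu_w$ if the word is a reduced word for $w$, and is $0$ if it is not reduced.

For a proper set of classes $D$, the \emph{cyclically decreasing} element $w_D$ is the product of the commuting factors $s_bs_{b-1}\cdots s_a$ over the maximal cyclic intervals $[a,b]$ of $D$. Its length is $|D|$. For $0\leq i\leq k$ put
\[
\hh_i=\sum_{|D|=i}\uu_{w_D},\qquad \ee_i=\sum_{|D|=i}\uu_{w_D^{-1}},
\]
and let $\hh_i=\ee_i=0$ for $i<0$. All of these commute with $\tau$.

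\begin{thm}[Lam \cite{Lam06,Lam08}]\label{thm:lam}
The elements $\hh_1,\dots,\hh_k$ generate a commutative subalgebra $\mathbb{B}$ of $\mathbb{A}$. For each $\lambda$ with $\lambda_1\leq k$, exactly one element of $\mathbb{B}$ has $\uu_{w_\lambda}$ as its only Grassmannian term, with coefficient $1$.
\end{thm}

As in \cite{BSS1}, this element is by definition the \emph{non-commutative $k$-Schur function} $\ks_\lambda$. The next lemma is also from \cite{Lam06}; we include a proof.

\begin{lemma}\label{lem:e}
The homomorphism $\mathbb{Q}[h_1,\dots,h_k]\to\mathbb{B}$ with $h_i\mapsto\hh_i$ sends the elementary symmetric function $e_i$ to $\ee_i$ for $i\leq k$.
\end{lemma}

\begin{proof}
We must show that $\sum_i(-1)^i\ee_i\hh_{m-i}=0$ for $1\leq m\leq k$. A word of length $m$ misses a generator. By rotation, it is therefore enough to check the identity after setting $\uu_0=0$. It then follows from
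\[
\Big(\sum_i(-y)^i\ee_i\Big)\Big(\sum_i y^i\hh_i\Big)=(1-y\uu_1)\cdots(1-y\uu_k)(1+y\uu_k)\cdots(1+y\uu_1)=1.\qedhere
\]
\end{proof}

The factor $s_b\cdots s_a$ sends $a$ to $b+1$ and lowers each of $a+1,\dots,b+1$ by one. Hence $\tau w_D=\pi_A$, where $A$ is the complement of $D+1$. In particular $\ell(\pi_A)=n-|A|$, and for $j\geq1$,
\begin{equation}\label{eq:g}
\bg_j:=\tau\hh_{n-j}=\sum_{|A|=j}\uu_{\pi_A},\qquad\qquad
\ee_{n-j}=\tau\sum_{|A|=j}\uu_{\pi_A^{-1}}.
\end{equation}

\section{The two Jacobi--Trudi determinants}

In this section we expand the Schur function $s_S$ in $\mathbb{A}$. For $\lambda\subset R$, the Jacobi--Trudi identities \cite[I, (3.4) and (3.5)]{Mac} and Lemma \ref{lem:e} give
\begin{equation}\label{eq:JT}
\Delta_\lambda:=\det(\hh_{\lambda_i-i+j})_{1\leq i,j\leq r}=\det(\ee_{\lambda'_i-i+j})_{1\leq i,j\leq c},
\end{equation}
since no subscript exceeds $r+c-1=k$. This element lies in $\mathbb{B}$, and all of its terms have length $|\lambda|$.

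\subsection{Bounded affine permutations}

\begin{defn}[\cite{KLS}]
An element $f\in\widehat W$ is \emph{bounded} (of rank $r$) if $\av(f)=r$ and $i\leq f(i)\leq i+n$ for all $i$.
\end{defn}

\begin{lemma}\label{lem:support}
If $\uu_f$ occurs in $\tau^r\Delta_\lambda$, then $f$ is bounded.
\end{lemma}

\begin{proof}
Write $f=\tau^rw$ with $w\in W$. A cyclically decreasing element lowers an integer by at most one, so its inverse raises an integer by at most one. By the first determinant in \eqref{eq:JT}, $w$ is a product of $r$ cyclically decreasing elements. By the second, it is a product of $c$ inverses of such elements. Thus $-r\leq w(i)-i\leq c$.
\end{proof}

Call $(K,A)$ an \emph{admissible pair} if $K$ and $A$ are disjoint sets of classes with $|K|=r-1$ and $|A|=2$. The element $z_K\pi_A$ is then bounded, and it determines $K$ and $A$.

\begin{lemma}\label{lem:top}
A bounded $f$ has length at most $rc$, with equality exactly when $f=z_P$ for some $P$ with $|P|=r$. If $\ell(f)=rc-1$, then $f=z_K\pi_A$ for an admissible pair $(K,A)$.
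\end{lemma}

\begin{proof}
The map $f$ permutes the classes. Let $A$ be the set of classes that it moves, so that $f(A)=A$ and $|A|\neq1$. We have $i<f(i)<i+n$ for $i\in A$, and $f(i)\in\{i,i+n\}$ otherwise.

If $A=\emptyset$, then $f=z_P$ with $|P|=r$. Its inversions are the pairs $i<j<i+n$ with $i\in P$ and $j\notin P$, so $\ell(f)=rc$.

If $A\neq\emptyset$, periodicity gives consecutive integers $i<j$ of $A$ with $f(i)<f(j)$. They lie in different classes because $|A|\geq2$. Both $f(i)$ and $f(j)$ lie in $A$, with $f(i)>i$ and $f(j)<j+n$. Hence
\[
j\leq f(i)<f(j)\leq i+n.
\]
So $ft_{i,j}$ is again bounded. It is longer than $f$ by \eqref{eq:up}, and it agrees with $f$ outside two classes.

There are finitely many bounded elements, so repeating this step leads to some $z_P$. This proves the first statement. If $\ell(f)=rc-1$, exactly one step is taken, and so $|A|=2$. For $i\in A$, the only integer of $A$ strictly between $i$ and $i+n$ is $\pi_A(i)$. Therefore $f=z_K\pi_A$ with $K$ disjoint from $A$, and $\av(f)=r$ gives $|K|=r-1$.
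\end{proof}

\subsection{Deleting a fixed point}

Suppose $n\geq3$ and $f(p)=p$. Remove the class of $p$ from $\Z$ and renumber the remaining integers in increasing order. Then $f$ becomes a permutation $\bar f$ of period $n-1$, and $f\mapsto\bar f$ is an isomorphism from the stabilizer of $p$ onto the group $\widehat W$ of period $n-1$. Let $\bar\bg_j$ be the element $\bg_j$ for period $n-1$.

\begin{lemma}\label{lem:delete}
For $j_1,\dots,j_r\geq1$, the coefficient of $\uu_f$ in $\bg_{j_1}\cdots\bg_{j_r}$ equals the coefficient of $\uu_{\bar f}$ in $\bar\bg_{j_1}\cdots\bar\bg_{j_r}$.
\end{lemma}

\begin{proof}
Consider the factorizations $f=\pi_{A_1}\cdots\pi_{A_r}$ with $|A_i|=j_i$. No factor lowers any integer, so $f(p)=p$ forces $p\notin A_i$ for every $i$. These factorizations are therefore in bijection with the corresponding factorizations of $\bar f$.

In such a factorization, each factor carries exactly one integer from below $p$ to above $p$, and carries none back. So $p$ lies in exactly $r$ inversions of $f$, and $\ell(f)=\ell(\bar f)+r$. Each of the $r$ factors also loses one from its length $n-j_i$ under deletion. Hence lengths add in the factorization of $f$ if and only if they add in that of $\bar f$.
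\end{proof}

\begin{thm}\label{thm:det}
We have
\[
\tau^r\Delta_S=\sum_{(K,A)}\uu_{z_K\pi_A},
\]
where the sum is over all admissible pairs. In particular, each $z_K\pi_A$ has length $rc-1$.
\end{thm}

\begin{proof}
By Lemmas \ref{lem:support} and \ref{lem:top}, no other term can occur. To find the coefficient of $\uu_{z_K\pi_A}$, write
\[
\tau^r\Delta_S=\det(\bg_{a_i+i-j})_{1\leq i,j\leq r},\qquad (a_1,\dots,a_r)=(r,\dots,r,r+1).
\]
The subscripts are positive and do not depend on $c$. The permutation $z_K\pi_A$ fixes $c-1$ classes pointwise, and deleting one of them gives a permutation of the same form for $(r,c-1)$. Applying Lemma \ref{lem:delete} to each monomial of the determinant, we reduce to $c=1$.

Now $n=r+1$, and the second determinant in \eqref{eq:JT} reads $\Delta_S=\ee_{n-2}$. By \eqref{eq:g},
\[
\tau^r\Delta_S=\sum_{|A|=2}\uu_{\tau^n\pi_A^{-1}}.
\]
In this case $K$ is the complement of $A$, so $z_K\pi_A^2=z_Kz_A=\tau^n$. Thus $\tau^n\pi_A^{-1}=z_K\pi_A$, and every coefficient is $1$.
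\end{proof}

\begin{eg}\label{eg:delete}
Let $r=2$, $c=3$, $K=\{5\}$ and $A=\{1,2\}$. The values of $f=z_K\pi_A$ at $1,\dots,5$ are $[2,6,3,4,10]$. Deleting the classes of $3$ and $4$ leaves $[2,4,6]=\tau^2s_0$, of period $3$. So the coefficient of $\uu_f$ in $\tau^2(\hh_3\hh_2-\hh_4\hh_1)$ is the coefficient of $\uu_0$ in $\ee_1$.
\end{eg}

\section{Near rectangles and their $k$-Littlewood--Richardson coefficients}

It remains to translate Theorem \ref{thm:det} into the words of \cite{BSS1} and to identify $\Delta_S$ with $\ks_S$.

\subsection{Reading words as permutations}

Let $\lambda\subset R$ and $x\in\lambda$. Take the skew shape $R/\lambda$ together with a copy of $\lambda\setminus\{x\}$ moved down by $r$ rows. Following \cite{BSS1}, the word of this diagram is denoted $\word(R,\lambda,x)$. It has $rc-1$ letters.

\begin{lemma}\label{lem:words}
The map $(\lambda,x)\mapsto\tau^r\word(R,\lambda,x)$ is a bijection onto the set of elements $z_K\pi_A$ with $(K,A)$ admissible.
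\end{lemma}

\begin{proof}
For $1\leq i\leq r$ and $1\leq j\leq c$, put $p_i=\lambda_i+1-i$ and $q_j=j-\lambda'_j$. These are the usual labels of the vertical and horizontal steps on the boundary of $\lambda$. Together they list the interval $N=\{1-r,\dots,c\}$, and $\lambda\mapsto P=\{p_1,\dots,p_r\}$ is a bijection onto the $r$-subsets of $N$. Moreover $q_j<p_i$ if and only if $(i,j)\in\lambda$.

Define $v_\lambda\in W$ by $v_\lambda(1-i)=p_i$ and $v_\lambda(j)=q_j$, so that $v_\emptyset=1$. Adding a cell $(i,j)$ to $\lambda$ changes $(p_i,q_j)$ from $(j-i,\,j-i+1)$ to $(j-i+1,\,j-i)$. It thus multiplies $v_\lambda$ on the left by $s_{j-i}$, or equivalently on the right by $t_{1-i,j}$. It follows that
\[
\word(\lambda)=v_\lambda,\qquad \word(R/\lambda)=v_Rv_\lambda^{-1},\qquad
\word(\lambda\setminus\{x\})=v_\lambda t_{1-i,j}=t_{p,q}v_\lambda,
\]
where $x=(i,j)$, $p=p_i$ and $q=q_j$.

Moving a diagram down by $r$ rows changes its word from $w$ to $\tau^{-r}w\tau^r$. From the definition of $v_R$ we get $\tau^rv_R=z_{\{1-r,\dots,0\}}$. Therefore
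\begin{equation}\label{eq:word}
\tau^r\word(R,\lambda,x)=t_{p,q}\,v_\lambda(\tau^rv_R)v_\lambda^{-1}=t_{p,q}\,z_P=z_{P\setminus\{p\}}\,\pi_{\{q,p\}}.
\end{equation}
The last equality holds because $q<p<q+n$, and $t_{p,q}z_P$ sends $q$ to $p$ and $p$ to $q+n$.

Conversely, an admissible pair $(K,A)$ determines the representatives $q<p$ of $A$ in $N$, then $P=K\cup\{p\}$, and so a unique $\lambda$ and $x\in\lambda$.
\end{proof}

\begin{eg}
Let $R=(3,3)$, $\lambda=(2,1)$ and $x=(1,2)$. Then $P=\{2,0\}$, $p=2$ and $q=1$. We have $\word(R,\lambda,x)=s_2s_3s_1s_0s_2$, and $\tau^2s_2s_3s_1s_0s_2$ is the permutation $f$ of Example \ref{eg:delete}.
\end{eg}

\subsection{The expansion of $\ks_S$}

\begin{thm}[Berg, Saliola, Serrano \cite{BSS1}]\label{thm:main}
For $R=(c^r)$ with $c+r=k+1$,
\[
\ks_{(c^{r-1},c-1)}=\sum_{\lambda\subset R}\ \sum_{x\in\lambda}\uu_{\word(R,\lambda,x)}.
\]
The words in this sum are reduced and represent distinct elements. These elements are exactly the $w\in W$ with $\ell(w)=rc-1$ and $-r\leq w(i)-i\leq c$ for all $i$.
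\end{thm}

\begin{proof}
By Theorem \ref{thm:det} and Lemma \ref{lem:words}, the words represent distinct elements of length $rc-1$. So they are reduced, and the sum equals $\Delta_S\in\mathbb{B}$. Lemma \ref{lem:top} gives the last statement. By Theorem \ref{thm:lam}, we need only check that $\uu_{w_S}$ is the one Grassmannian term.

Let $f=z_K\pi_A$ be increasing on $\{1,\dots,n\}$, and let $q<p$ represent $A$ in this interval. Then $f(q)=p$ and $f(p)=q+n$. The positions with values at most $n$ are $q$ and the $c-1$ fixed points, so these are $1,\dots,c$. Among their values $p$ is the largest, which gives $q=c$. Among the remaining values $q+n$ is the smallest, which gives $p=c+1$. Hence
\[
f=s_c\,z_{\{c+1,\dots,n\}}=s_c\tau^rv_R=\tau^rs_{c-r}v_R=\tau^rv_S,
\]
and this permutation is indeed increasing on $\{1,\dots,n\}$.

Finally, $v_S=\word(S)$ takes $\emptyset$ to $S$, one cell at a time. Indeed, the addable cells of a partition inside $R$ have distinct contents in $[-r,c]$, and no two of these are congruent except $-r$ and $c$, which are not contents of cells of $R$. Thus $v_S=w_S$.
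\end{proof}

\begin{remark}\label{rem:rect}
The same steps prove the formula of \cite{BBTZ} for $\ks_R$. Only the $z_P$ can occur in $\tau^r\Delta_R=\det(\bg_{r+i-j})$. Deleting $c-1$ of their fixed classes reduces to $c=1$, where $\tau^r\ee_{n-1}=\sum_{|P|=r}\uu_{z_P}$. The only Grassmannian term of $\Delta_R$ is $\uu_{v_R}$. With no cell omitted, \eqref{eq:word} identifies $\tau^{-r}z_P$ with the word of $R/\lambda$ together with the lowered copy of $\lambda$.
\end{remark}

\subsection{The $k$-Littlewood--Richardson coefficients}

Write $\ks_\lambda\ks_\mu=\sum_\nu c_{\lambda,\mu}^{\nu,(k)}\ks_\nu$, where $|\nu|=|\lambda|+|\mu|$. Lam \cite[Proposition 42]{Lam06} showed that $c_{\lambda,\mu}^{\nu,(k)}$ is the coefficient of $\uu_{w_\nu w_\mu^{-1}}$ in $\ks_\lambda$. Theorem \ref{thm:main} therefore gives the multiplicity-freeness proved in \cite{BSS1}, with a test for the nonzero coefficients.

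\begin{cor}
Let $|\nu|=|\mu|+rc-1$. If $\ell(w_\nu w_\mu^{-1})=rc-1$ and $-r\leq w_\nu(i)-w_\mu(i)\leq c$ for all $i$, then $c_{S,\mu}^{\nu,(k)}=1$. Otherwise $c_{S,\mu}^{\nu,(k)}=0$.
\end{cor}

\section{Further directions}

Lemmas \ref{lem:support} and \ref{lem:delete} apply to $\Delta_\lambda$ for every $\lambda\subset R$. The proof of Lemma \ref{lem:top} also shows that a bounded permutation of length $rc-m$ moves at most $2m$ classes. It would be interesting to use these facts to find explicit expansions when several cells are removed from $R$, beginning with the horizontal strips of \cite{BSS3}.

\end{document}
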